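\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ot}{\otimes}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\rk}{\mathop{\rm rk}\nolimits}
\newcommand{\id}{\mathop{\rm id}\nolimits}
\newcommand{\U}{{\cal U}}
\newcommand{\C}{{\cal C}}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\prend}{\hfill $\Box$ \medskip}

\begin{document}

\title{\bf Chain Conditions and Invariants\\ of Semisimple Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a semisimple Hopf algebra $H$, over any field, act on an
$H$-semiprime algebra $A$. We show that $A$ is left Goldie, Noetherian
or Artinian if and only if its algebra of invariants is, and that the
two Goldie ranks differ by a factor of at most $\dim H$. This extends
the theorems of Kharchenko and of Farkas and Snider from finite groups
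to all semisimple Hopf algebras. We also show that every $H$-module
algebra with the ascending chain condition on $H$-stable left ideals is
left Noetherian.
\end{abstract}

\section{Introduction}
A basic question of noncommutative invariant theory is how much larger
than its subring of invariants a ring can be. For a finite group $G$
acting on a semiprime ring $A$ in which $|G|$ is invertible, the answer
is classical. Kharchenko~\cite{Kh1} showed that $A$ is left Goldie
exactly when $A^G$ is. Farkas and Snider~\cite{FS} showed that $A$ is a
finitely generated $A^G$-module whenever $A^G$ is left Noetherian. An
account is given in~\cite{M1}, and results of the same kind for rings
graded by a finite group are in~\cite{CR}. Both settings are instances
of the action of a semisimple Hopf algebra $H$, and it is natural to ask
whether the theorems hold for every such $H$.

Much is known when a finiteness condition is imposed on $A$ itself. If
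$A$ is Noetherian, it is a Noetherian $A^H$-module
\cite[Theorem 4.4.2]{M2}. If it is also $H$-semiprime, it has a
quasi-Frobenius ring of quotients~\cite{SV}. Skryabin showed that this
ring is obtained by inverting invariants, and that the existence of an
Artinian ring of quotients is enough for this conclusion~\cite{Sk}.
Bergen, Cohen and Fischman~\cite{BCF} bounded the dimension of $A$ over
$A^H$ by $\dim H$ when $A$ has no nontrivial $H$-stable left ideals and
has finite Goldie rank. None of these results applies when the
hypothesis concerns $A^H$ alone, as it does in the theorems of
Kharchenko and of Farkas and Snider. The classical proofs handle the
group elements one at a time, and to our knowledge the question for
general $H$ has remained open.

We answer it here in the affirmative, with no restriction on the field.
For $A$ an $H$-semiprime algebra and $A^H$ left Goldie, we show that $A$
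embeds in a free $A^H$-module of finite rank, and that $A$ is left Goldie
of rank at most $\dim H$ times the rank of $A^H$. The Noetherian and
Artinian properties and the Krull dimension then pass from $A^H$ to $A$.
For semisimple $H$, the assumption of finite rank in~\cite{BCF} becomes
unnecessary.

Section~\ref{HA} fixes the notation. In section~\ref{Int} we regard the
projection onto the invariants as an $A^H$-valued integral on $A$, and
show that finitely many of the associated linear functionals separate the
elements of $A$. Section~\ref{Semi} contains the main results,
Propositions~\ref{goldie}--\ref{noeth}, followed by examples showing
that their hypotheses are needed. Section~\ref{Arb} treats algebras which
are not $H$-semiprime.

\section{Hopf Algebras and Their Actions} \label{HA}
We refer to~\cite{M2} for the basic theory. Throughout, $H$ is a
semisimple Hopf algebra of dimension $n$ over a field $k$, with coproduct
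$\Delta(h)=h_{(1)}\ot h_{(2)}$, counit $\epsilon$ and (bijective)
antipode $S$. Its left integrals are the multiples of an element
$\Lambda$ which satisfies
\begin{equation}
h\Lambda=\Lambda h=\epsilon(h)\Lambda , \qquad \epsilon(\Lambda)=1 .
\label{Lam}
\end{equation}
Thus $\Lambda$ projects every $H$-module $V$ onto its space of invariants
$V^H$. A subspace preserved by $H$ will be called {\em stable}.

Tensor products of $H$-modules carry the diagonal action. The map
\begin{equation}
\beta : H\ot V\rightarrow V\ot H , \qquad
\beta(h\ot v)=h\cdot(v\ot 1)=h_{(1)}\cdot v\ot h_{(2)}
\label{beta}
\end{equation}
is bijective, with inverse
$v\ot h\mapsto h_{(2)}\ot S^{-1}(h_{(1)})\cdot v$, and turns left
multiplication on the first factor into the diagonal action. Hence
$V\ot H$ is a free $H$-module of rank $\dim V$, and
\begin{equation}
V\rightarrow (V\ot H)^H , \qquad v\mapsto \Lambda\cdot(v\ot 1)
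\label{inv}
\end{equation}
is a bijection.

A {\em module algebra} is a unital algebra $A$ which is an $H$-module,
with $h\cdot 1=\epsilon(h)1$ and
$h\cdot(ax)=(h_{(1)}\cdot a)(h_{(2)}\cdot x)$. We always write $B=A^H$.
The algebra $A$ is {\em $H$-semiprime} if it has no nonzero nilpotent
stable ideal; every semiprime module algebra is of this kind. An
{\em equivariant module} is a left $A$-module $M$ with an $H$-action
obeying the same rule for $a\in A$, $x\in M$. Its submodules are
understood to be stable unless we call them $A$-submodules. The antipode
axiom gives
\begin{align}
(h\cdot a)x &= h_{(1)}\cdot\big(a\,(S(h_{(2)})\cdot x)\big) ,
\label{mv1}\\
a(h\cdot x) &= h_{(2)}\cdot\big((S^{-1}(h_{(1)})\cdot a)\,x\big) .
\label{mv2}
\end{align}
If $M$ is equivariant and $V$ is an $H$-module, then $M\ot V$ is
equivariant, with $A$ acting on the first factor. Since $H\ot H$ is free
of rank $n$, there is an isomorphism of equivariant modules
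\begin{equation}
(M\ot H)\ot H\cong (M\ot H)^{\oplus n} .
\label{abs}
\end{equation}

We state our results for left ideals and left modules. The right handed
versions follow by regarding $A^{\rm op}$ as a module algebra over
$H^{\rm cop}$.

\section{Integration on Module Algebras} \label{Int}
\subsection{Background}
For $a$ in a module algebra $A$ we set $\av{a}=\Lambda\cdot a$. This is a
projection of $A$ onto $B$, with
\begin{equation}
\av{bab'}=b\av{a}b' \qquad (b,b'\in B) .
\label{bimod}
\end{equation}
Applying $\Lambda$ to (\ref{mv1}) and (\ref{mv2}) gives the rules for
integration by parts
\begin{equation}
\av{(h\cdot a)x}=\av{a\,(S(h)\cdot x)} , \qquad
\av{a(h\cdot x)}=\av{(S^{-1}(h)\cdot a)\,x} .
\label{parts}
\end{equation}
A stable subspace $Y$ has $\av{Y}=Y\cap B$, and the invariants of the
quotient of $A$ by a stable ideal form the image of $B$. For a left ideal
$I$ of $B$, the left ideal $AI$ is stable and
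\begin{equation}
\av{AI}=I .
\label{down}
\end{equation}
The ordered set of left ideals of $B$ therefore embeds in that of the
stable left ideals of $A$. This is the well known reason why chain
conditions pass from $A$ to $B$. Our concern is the opposite direction.

\subsection{A reduction formula}
We need to know that every long enough product in $A$ is a sum of
products in which some block of consecutive factors has been integrated.
For groups this is a form of the theorem of Bergman and
Isaacs~\cite{BI}. For Hopf algebras the condition was studied by Bahturin
and Linchenko~\cite{BL}; see also~\cite{Lo}. We know of no published
proof for all semisimple $H$, so we give one. It uses two familiar
devices: passage to a just infinite quotient, and absorption by the
regular module, as in the theory of Frobenius--Perron
dimension~\cite{ENO}.

\begin{lemma} \label{red}
There is an integer $N\geq 1$, depending only on $H$, such that
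\begin{equation}
Y_1\cdots Y_N\subseteq \sum_{1\leq i\leq j\leq N}
Y_1\cdots Y_{i-1}\,\av{Y_i\cdots Y_j}\,Y_{j+1}\cdots Y_N
\label{redf}
\end{equation}
for all stable subspaces $Y_1,\ldots,Y_N$ of any module algebra.
\end{lemma}

\pf Let $\U$ be the quotient of the tensor algebra of the regular
$H$-module by the ideal generated by all $(H^{\ot j})^H$, $j\geq 1$. It
is a graded module algebra, generated in degree one, with finite
dimensional components. Its part of positive degree satisfies
$\Lambda\cdot\U_+=0$.

It is enough to show that $\U_N=0$ for some $N$. Indeed, this says that
$H^{\ot N}$ is the sum of the subspaces
$H^{\ot (i-1)}\ot (H^{\ot (j-i+1)})^H\ot H^{\ot (N-j)}$. Given
$y_l\in Y_l$, apply the map
\[
h_1\ot\cdots\ot h_N\mapsto (h_1\cdot y_1)\cdots(h_N\cdot y_N) .
\]
It sends $1\ot\cdots\ot 1$ to $y_1\cdots y_N$. The analogous map on the
factors $i,\ldots,j$ is $H$-linear, so it sends invariants into
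$\av{Y_i\cdots Y_j}$. This gives (\ref{redf}).

Suppose then that $\U_j\neq 0$ for all $j$. In the rest of the proof,
modules are graded equivariant $\U$-modules. Consider the graded stable
left ideals $I$ with $I_j\neq\U_j$ for all $j$. The union of a chain of
them is again one, since each $\U_j$ is finite dimensional. Choose a
maximal one and put $M=\U/I$. Then
\begin{equation}
M_j\neq 0 , \qquad \U_1M_j=M_{j+1} \qquad (j\geq 0) .
\label{ji}
\end{equation}
By maximality, a nonzero submodule of $M$ contains $M_j$ for some $j$,
and hence for all larger $j$.

Fix a nonprincipal ultrafilter $\omega$ on the natural numbers. We only
consider modules $X$ for which $\dim X_j/\dim M_j$ is bounded, a class
closed under subquotients, finite direct sums and $-\ot H$. For these set
\[
\delta(X)=\lim_{j\to\omega}\frac{\dim X_j}{\dim M_j} .
\]
The function $\delta$ is additive on exact sequences and vanishes on
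finite dimensional modules. Call $X$ {\em inert} if $\U_+X=0$. To a
finite chain of submodules $0=X^0\subseteq\cdots\subseteq X^r=X$ attach
the sum of $\delta(X^i/X^{i-1})$ over its inert factors, and let
$\tau(X)$ be the supremum of these sums. Then
$0\leq\tau(X)\leq\delta(X)<\infty$, and $\tau$ has three further
properties.

\smallskip\noindent
(a) $\tau(X)=\tau(X')+\tau(X/X')$ for every submodule $X'$. Joining a
chain in $X'$ to one in $X/X'$ gives the inequality $\geq$. Conversely, a
chain in $X$ induces chains in $X'$ and in $X/X'$. Each of its factors is
an extension of the two induced factors, and these are inert when it is.
This gives $\leq$.

\smallskip\noindent
(b) $\tau(X\ot H)\geq n\tau(X)$, because tensoring a chain with $H$ keeps
its inert factors inert and multiplies $\delta$ by $n$.

\smallskip\noindent
(c) $\tau(M)=0$. The first nonzero term of a chain in $M$ contains $M_j$
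for all large $j$. It is not inert, by (\ref{ji}), and all later factors
are finite dimensional.

\smallskip
Since $H$ is semisimple, $H\cong k\oplus H'$ as an $H$-module. Hence
$P=M\ot H$ is isomorphic to $M\oplus P'$ with $P'=M\ot H'$, and
$\tau(P')=\tau(P)$ by (a) and (c). We find
\begin{align*}
n\,\tau(P) &= \tau(P\ot H) \\
 &= \tau(M\ot H)+\tau(P'\ot H) \\
 &\geq \tau(P)+n\,\tau(P) ,
\end{align*}
where the first line uses (\ref{abs}) and the last uses (b). Therefore
$\tau(P)=0$.

Now let $Z=P^H$, so that $\dim Z_j=\dim M_j$ by (\ref{inv}). For $z\in Z$
and $u\in\U$ we have $h\cdot(uz)=(h\cdot u)z$. It follows that $\U_+Z$
and $\U Z=Z+\U_+Z$ are submodules of $P$, and that $\Lambda$ annihilates
$\U_+Z$. As $\Lambda$ is the identity on $Z$, we get $Z\cap\U_+Z=0$. So
$\U Z/\U_+Z$ is an inert subquotient of $P$ with $\delta=1$, which
contradicts $\tau(P)=0$. \prend

\noindent We fix such an $N$ from now on. Its value will not enter any of
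our bounds on ranks.

\subsection{Nondegeneracy}
If $L$ is a stable left or right ideal of $A$, then (\ref{redf}) gives
\begin{equation}
L^N\subseteq (k+L)\,\av{L}\,(k+L) .
\label{LN}
\end{equation}
Take $L=AI$, with $I$ an ideal of $B$, and multiply (\ref{LN}) on the
left by $L$. Since $L\av{L}=AI^2$ by (\ref{down}), we obtain
\begin{equation}
(AIA)^{N+1}=L^{N+1}A\subseteq AI^2A .
\label{AIA}
\end{equation}

\begin{lemma} \label{nondeg}
Let $A$ be $H$-semiprime. Then
\begin{enumerate}
\item[(i)] every nonzero stable left or right ideal of $A$ contains a
nonzero invariant;
\item[(ii)] $B$ is semiprime;
\item[(iii)] if $\av{Ay}=0$ or $\av{yA}=0$, then $y=0$;
\item[(iv)] a subset of $B$ with zero left (right) annihilator in $B$ has
zero left (right) annihilator in $A$.
\end{enumerate}
\end{lemma}

\pf A stable one sided ideal with $\av{L}=0$ is nilpotent by (\ref{LN}).
It generates a nilpotent stable ideal and so vanishes, which is (i). If
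$I^2=0$, then $AIA$ is a nilpotent stable ideal by (\ref{AIA}), which
gives (ii). The elements $y$ with $\av{Ay}=0$ form a left ideal, which is
stable by (\ref{parts}) and has no nonzero invariants. It is zero by (i),
and the other half of (iii) is proved in the same way. Finally, if
$yT=0$ with $T\subseteq B$, then $\av{Ay}T=0$ by (\ref{bimod}). When $T$
has zero left annihilator in $B$, this forces $\av{Ay}=0$ and so $y=0$.
The argument on the right is the same. \prend

\subsection{Finite elements}
By Lemma~\ref{nondeg}(iii), the left $B$-linear functionals
$y\mapsto\av{yx}$, $x\in A$, separate the elements of $A$. We want
finitely many of them to do so. For a subspace $X$ of $A$ put
\[
X^\perp=\{y\in A : \av{yX}=0\} ,
\]
which is stable when $X$ is, by (\ref{parts}). Call $a\in A$ {\em finite}
if $X^\perp a=0$ for some finite dimensional $X$. Replacing $X$ by
$H\cdot X$, we can always take $X$ stable. The set $F$ of finite elements
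will play the part that the ideal in Kharchenko's local finiteness
theorem~\cite{Kh2} plays for groups.

\begin{lemma} \label{fin}
Let $A$ be $H$-semiprime. Then $F$ is a stable ideal of $A$, and the
ideal $F\cap B$ of $B$ has zero annihilator in $B$.
\end{lemma}

\pf $F$ is closed under sums, since
$(X+X')^\perp=X^\perp\cap X'^\perp$, and it is clearly closed under right
multiplication. Let $X^\perp a=0$, with $X$ stable and finite
dimensional. For $c\in A$ we have $(cX)^\perp c\subseteq X^\perp$, so
$ca\in F$. For $h\in H$, (\ref{mv2}) gives $X^\perp(h\cdot a)=0$. Thus
$F$ is a stable ideal.

Its right annihilator $J$ is an ideal, and is stable by (\ref{mv2}). As
$(J\cap F)^2=0$, we have $J\cap F=0$. Suppose that $J$ contains an
element $a_0\neq 0$. We choose $y_1,\ldots,y_N$ in turn so that
\[
a_j=y_j\cdots y_1a_0\neq 0 .
\]
Assume that $y_1,\ldots,y_{j-1}$ have been chosen, write
$Y_i=H\cdot y_i$, and set
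\[
X_j=k1+\sum_{i=1}^{j-1}Y_{j-1}Y_{j-2}\cdots Y_i .
\]
This subspace is stable and finite dimensional. The element $a_{j-1}$ is
nonzero and lies in $J$, so it is not finite. Hence there is
$y_j\in X_j^\perp$ with $y_ja_{j-1}\neq 0$, and the construction
continues.

Since $X_j^\perp$ is stable, it contains $Y_j$. Therefore
\[
\av{Y_jY_{j-1}\cdots Y_i}=0 \qquad (1\leq i\leq j\leq N) .
\]
Lemma~\ref{red}, applied to $Y_N,\ldots,Y_1$, gives $y_N\cdots y_1=0$,
contrary to $a_N\neq 0$. We conclude that $J=0$.

Now let $b\in B$ satisfy $(F\cap B)b=0$. The stable left ideal $Fb$ has
$\av{Fb}=(F\cap B)b=0$, so it vanishes by Lemma~\ref{nondeg}(i). Thus
$b\in J=0$. The left and right annihilators of an ideal in the semiprime
ring $B$ coincide, and the proof is complete. \prend

\noindent The finiteness statement we are after follows at once.

\begin{prop} \label{embed}
Let $A$ be $H$-semiprime. Assume that every ideal of $B$ with zero
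annihilator contains a regular element of $B$. Then there are
$x_1,\ldots,x_m\in A$ for which
\begin{equation}
A\rightarrow B^{m} , \qquad y\mapsto(\av{yx_1},\ldots,\av{yx_m})
\label{emb}
\end{equation}
is an embedding of left $B$-modules.
\end{prop}

\pf By Lemma~\ref{fin}, some regular element $s$ of $B$ is finite, say
$X^\perp s=0$ with $\dim X<\infty$. Lemma~\ref{nondeg}(iv) gives
$X^\perp=0$. Take for the $x_i$ a basis of $X$. \prend

\noindent The assumption on $B$ holds for domains and for simple rings.
It also holds when $B$ is left Goldie, as we recall next.

\section{Chain Conditions on Semiprime Module Algebras} \label{Semi}
\subsection{Preliminaries}
The {\em Goldie rank} of a module is the supremum of the number of terms
in a direct sum of nonzero submodules. We write $\rk R$ for the rank of a
ring $R$ as a left module over itself. The ring is {\em left Goldie} if
$\rk R$ is finite and $R$ has the ascending chain condition on left
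annihilators. We use the following standard facts
\cite[Chapters 2, 3 and 6]{MR}.
\begin{itemize}
\item[(G1)] A semiprime left Goldie ring $R$ has a semisimple Artinian
classical left ring of quotients $Q_R$, and every essential left ideal of
$R$ contains a regular element. The rank of a torsion free $R$-module $X$
is the length of $Q_R\ot_R X$.
\item[(G2)] A ring $R$ with a left Artinian classical left ring of
quotients $Q$ is left Goldie, and $\rk R=\rk Q$.
\item[(G3)] A semiprime ring with left Krull dimension, in particular a
left Noetherian or left Artinian one, is left Goldie.
\end{itemize}
An ideal $I$ with zero annihilator is essential as a left ideal, since
$0\neq IL\subseteq I\cap L$ for every nonzero left ideal $L$. By
Lemma~\ref{nondeg}(ii) and (G1), Proposition~\ref{embed} therefore
applies whenever $A$ is $H$-semiprime and $B$ is left Goldie.

\subsection{The ring of quotients}
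We start with the analogue of Kharchenko's theorem. The description of
the ring of quotients is the one found in~\cite{SV,Sk}, where its
existence comes from a hypothesis on $A$.

\begin{prop} \label{goldie}
An $H$-semiprime module algebra $A$ is left Goldie if and only if $B=A^H$
is. In that case the set $\C$ of regular elements of $B$ is a left Ore
set of regular elements in $A$, and $Q=\C^{-1}A$ is the classical left
ring of quotients of $A$. The ring $Q$ is quasi-Frobenius and has finite
length as a left module over $Q_B=\C^{-1}B$.
\end{prop}

\pf Let $I_1,\ldots,I_r$ be nonzero left ideals of $B$ whose sum is
direct. By (\ref{down}), the invariants of the stable left ideal
$AI_i\cap\sum_{j\neq i}AI_j$ lie in $I_i\cap\sum_{j\neq i}I_j=0$. By
Lemma~\ref{nondeg}(i) the sum of the $AI_i$ is direct, so that
\begin{equation}
\rk B\leq\rk A .
\label{low}
\end{equation}
The ascending chain condition on left annihilators passes to subrings.
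Hence $B$ is left Goldie when $A$ is.

Assume now that $B$ is left Goldie. The elements of $\C$ are regular in
$A$ by Lemma~\ref{nondeg}(iv). By (\ref{emb}), the left $B$-module $A$ is
torsion free and $Q_B\ot_BA$ embeds in $Q_B^m$, so it has finite length.
Right multiplication by $s\in\C$ is an injective endomorphism of the left
$B$-module $A$. It induces an injective, hence bijective, endomorphism of
$Q_B\ot_BA$. For each $a\in A$ there are thus $s'\in\C$ and $a'\in A$
with $s'a=a's$, which is the left Ore condition.

The ring $Q=\C^{-1}A$ is isomorphic to $Q_B\ot_BA$ as a left
$Q_B$-module, and so is left Artinian. If $c$ is regular in $A$, right
multiplication by $c$ is injective on $Q$, hence bijective, and $c$ is
invertible. Thus $Q$ is the classical left ring of quotients of $A$, and
$A$ is left Goldie by (G2).

The action of $H$ on $A$ is left $B$-linear, so it extends to $Q$ by
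$h\cdot(s^{-1}a)=s^{-1}(h\cdot a)$. The extension satisfies
$h\cdot(qa)=(h_{(1)}\cdot q)(h_{(2)}\cdot a)$ for $q\in Q$, $a\in A$. In
particular it commutes with right multiplication by $s\in\C$, and
therefore with right multiplication by $s^{-1}$. Consequently
\begin{align*}
h\cdot(q\,s^{-1}a) &= \big(h_{(1)}\cdot(qs^{-1})\big)(h_{(2)}\cdot a) \\
 &= (h_{(1)}\cdot q)\,s^{-1}(h_{(2)}\cdot a) ,
\end{align*}
and $Q$ is a module algebra, with $Q^H=\av{Q}=Q_B$.

Consider finally the homomorphism of left $Q$-modules
\[
Q\rightarrow {\rm Hom}_{Q_B}(Q,Q_B) , \qquad x\mapsto (y\mapsto\av{yx}) .
\]
It is injective by Lemma~\ref{nondeg}(iii). The embedding
$Q\rightarrow Q_B^m$ induced by (\ref{emb}) splits, so every functional
on $Q$ has the form $y\mapsto\sum_i\av{yx_i}q_i$ with $q_i\in Q_B$. The
map is therefore also surjective. Its target is coinduced from an
injective $Q_B$-module and hence is injective. So $Q$ is left Artinian
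and left self-injective, that is, quasi-Frobenius. \prend

\subsection{Goldie ranks}
The number $m$ in (\ref{emb}) comes with no estimate. Once finiteness is
known, however, a second use of (\ref{abs}) gives the same bound on ranks
as for groups.

\begin{prop} \label{rank}
Let $A$ be $H$-semiprime and $B=A^H$ left Goldie. Then
\begin{equation}
\rk B\leq\rk A\leq n\,\rk B .
\label{rkb}
\end{equation}
If $B$ is prime, the rank of $A$ as a left $B$-module is also at most
$n\,\rk B$.
\end{prop}

\pf The first inequality is (\ref{low}). We work with equivariant
$Q$-modules. The unit of $Q_B$ is a sum of $\rk B$ orthogonal primitive
idempotents, and $Q$ is the direct sum of the corresponding modules
$M=Qe$. By (G2) and (G1), it suffices to show that each $M$ has rank at
most $n$ over $Q$, and length at most $n$ over $Q_B$ when $B$ is prime.

The equivariant module $M$ is simple. Indeed, a nonzero submodule meets
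$A$, so by Lemma~\ref{nondeg}(i) it meets $M^H=Q_Be$. This is a simple
$Q_B$-module, so the submodule contains $e$. Note also that every
invariant $z=ez$ of an equivariant module $X$ defines a morphism
\begin{equation}
M\rightarrow X , \qquad q\mapsto qz .
\label{univ}
\end{equation}
In particular every surjection $X\rightarrow M$ splits: take
$z=e(\Lambda\cdot x)$, with $x$ a preimage of $e$.

Let $\mu$ be the multiplicity of $M$ in the socle of the equivariant
module $M\ot H$. It is finite, because $M\ot H$ has finite length over
$Q_B$. Tensoring the embedding $M^{\oplus\mu}\hookrightarrow M\ot H$ with
$H$ gives
\[
M^{\oplus\mu^2}\hookrightarrow (M\ot H)^{\oplus\mu}
\hookrightarrow (M\ot H)\ot H\cong (M\ot H)^{\oplus n} .
\]
Comparing socles, we get $\mu^2\leq n\mu$, and so
\begin{equation}
\mu\leq n .
\label{mu}
\end{equation}

Let $L_1,\ldots,L_r$ be nonzero $Q$-submodules of $M$ whose sum is
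direct, and put $\tilde L_i=\beta(H\ot L_i)=H\cdot(L_i\ot 1)$. By
(\ref{mv2}) these are equivariant submodules of $M\ot H$. Their sum is
direct because $\beta$ is bijective. The morphism
$\id\ot\epsilon : M\ot H\rightarrow M$ is nonzero on each $\tilde L_i$,
so its restriction is a split surjection. Each $\tilde L_i$ thus contains
a copy of $M$, and $r\leq\mu\leq n$. This proves (\ref{rkb}).

Suppose that $B$ is prime, so that $Q_Be$ is the only simple
$Q_B$-module. Then $Z=(M\ot H)^H$ is generated over $Q_B$ by $eZ$. By
(\ref{univ}), $QZ$ is a sum of copies of $M$, and hence a direct sum of
at most $\mu$ of them. Taking invariants shows that $Z$ has length at
most $\mu$ over $Q_B$. But the bijection $M\rightarrow Z$ of (\ref{inv})
is $Q_B$-linear, and (\ref{mu}) finishes the proof. \prend

\noindent For example, suppose that $A\neq 0$ has no stable left ideals
other than $0$ and $A$. Then $A$ is $H$-semiprime, and $B$ is a division
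ring by (\ref{down}). Hence the left dimension of $A$ over $B$ is at most
$n$. This is the bound of~\cite{BCF}, now without any assumption on the
rank of $A$. As another special case, a domain $A$ is left Ore exactly
when $A^H$ is.

\subsection{Noetherian and Artinian algebras}
We come to the analogue of the theorem of Farkas and Snider.

\begin{prop} \label{noeth}
An $H$-semiprime module algebra $A$ is left Noetherian (left Artinian) if
and only if $B=A^H$ is, and then $A$ is a finitely generated left
$B$-module. More generally, $A$ has left Krull dimension if and only if
$B$ has, and the two dimensions are equal.
\end{prop}

\pf By (\ref{down}), each of the three conditions passes from $A$ to $B$,
and the Krull dimension of $B$ is at most that of $A$. Conversely, if $B$
satisfies one of them, it is left Goldie by Lemma~\ref{nondeg}(ii) and
(G3). Proposition~\ref{embed} embeds $A$ in $B^m$. So the left $B$-module
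$A$ is respectively Noetherian, of finite length, or of Krull dimension
at most that of $B$. Left ideals of $A$ are $B$-submodules, and the
result follows. \prend

\subsection{Remarks on the hypotheses}
The constant in (\ref{rkb}) cannot be lowered. If a group of order $n$,
invertible in $k$, acts by translation on its algebra of functions $A$,
then $B=k$ and $\rk A=n$.

Semiprimeness is needed for every $H\neq k$. Let $W$ be an infinite
direct sum of copies of a nontrivial simple $H$-module, and let
$A=k\oplus W$ with $W^2=0$. Then $B=k$, while $A$ has infinite rank.

Semisimplicity is needed as well, as a well known example of Bergman and
Kharchenko shows (see~\cite{M1}). Let $k$ have odd characteristic $p$, and
let $A$ be the prime algebra of $2\times 2$ matrices over the free
algebra $k\langle x,y\rangle$. The matrices
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
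\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&y\\0&1\end{pmatrix}
\]
generate a group of order $2p^3$, which acts on $A$ by conjugation. An
invariant is diagonal, and its two diagonal entries are equal and commute
with $x$ and $y$. So the invariants are the scalars, although $A$ is not
Goldie.

\section{Chain Conditions on Arbitrary Module Algebras} \label{Arb}
In the example $A=k\oplus W$, the failure of finiteness is confined to a
nilpotent ideal. This is always so.

\begin{lemma} \label{rad}
Let $A$ be a module algebra with $B=A^H$ left Noetherian. Then $A$ has a
nilpotent stable ideal $P$ such that $A/P$ is a finitely generated left
$B$-module.
\end{lemma}

\pf Let $P$ be the sum of all nilpotent stable ideals of $A$. Then
$I=\av{P}$ is a sum of nilpotent ideals of the left Noetherian ring $B$,
so it is nilpotent. Applying (\ref{AIA}) successively to
$I,I^2,I^4,\ldots$ shows that $AIA$ is nilpotent. Since
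$P^N\subseteq AIA$ by (\ref{LN}), $P$ is nilpotent, and it follows that
$A/P$ is $H$-semiprime. The invariants of $A/P$ form a quotient of $B$,
so Proposition~\ref{noeth} applies. \prend

\noindent This lets us test chain conditions on stable left ideals alone.
For groups, the corresponding fact follows from Fisher's theorem on
actions on modular lattices~\cite{Fi}. That argument is not available
here, since $H$ need not act on the lattice of left ideals.

\begin{prop} \label{stable}
A module algebra $A$ with the ascending (descending) chain condition on
stable left ideals is left Noetherian (left Artinian), and is a finitely
generated left $A^H$-module.
\end{prop}

\pf By (\ref{down}), $B$ is left Noetherian (left Artinian), and so in
either case it is left Noetherian. Take $P$ as in Lemma~\ref{rad}. There
are finitely many nonzero layers $P^i/P^{i+1}$, $i\geq 0$. Each is a
module over the smash product $R=(A/P)\# H$, and satisfies the given
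chain condition on $R$-submodules. The ring $R$ is free of rank $n$ as a
left $A/P$-module, so it is a finitely generated left $B$-module.

In the ascending case the layers are finitely generated over $R$. In the
descending case $R$ is left Artinian, so its Artinian modules have finite
length by the Hopkins--Levitzki theorem, and the layers are again
finitely generated over $R$. In both cases they are finitely generated
over $B$, and so is $A$. Hence $A$ is a Noetherian (Artinian) left
$B$-module, and a fortiori a left Noetherian (left Artinian) ring.
\prend

\end{document}
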